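\documentclass[12pt,a4paper,leqno]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}
\title{Infinitely Many Limit Cycles in a Quadratic Delay Equation with Monotone Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scalar delay equations $\dot x(t)=f(x(t),x(t-r))$ with monotone delayed feedback obey a Poincar\'e--Bendixson theorem, and their periodic solutions solve planar ordinary differential equations. We prove that the planar finiteness theorems for limit cycles nevertheless fail, in the lowest possible degree. For every large delay we construct a quadratic polynomial $f$, strictly decreasing in the delayed variable on the closed positive quadrant, with infinitely many hyperbolic periodic orbits in a bounded part of that quadrant. They are slowly oscillating and alternately stable and unstable. We also obtain dissipative polynomial examples whose feedback is monotone on the whole plane. Thus, the delay versions of Dulac's problem and of Hilbert's sixteenth problem have negative answers. The proof uses no numerical computation.
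\end{abstract}

\section{Introduction}

This article shows that one scalar delay equation, with a quadratic nonlinearity and monotone feedback, can have infinitely many attracting limit cycles.

\subsection{Motivation}

Our object is the delay differential equation (abbr.\ DDE)
\begin{align}\label{dde}
\dot x(t)=f(x(t),x(t-r)),\qquad r>0,\quad f\in C^2(\R^2,\R).
\end{align}
It has \emph{negative monotone feedback} on a subset of $\R^2$ if $\partial_2f<0$ there. Basic models of this type are polynomial. The Hutchinson equation of population dynamics \cite{Hu48} is quadratic, with monotone feedback on the positive quadrant, and the Suarez--Schopf model of El Ni\~no \cite{SuSch88} is cubic.

Although the phase space $C:=C^0([-r,0],\R)$ is infinite-dimensional, Mallet-Paret and Sell \cite{MPSe962} proved that monotone feedback forces the Poincar\'e--Bendixson alternative. An $\omega$-limit set is either a periodic orbit, or it consists of equilibria and connecting orbits. A description of the global dynamics therefore starts with a list of the \emph{limit cycles}, that is, the isolated periodic orbits. Two questions come first.
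\begin{enumerate}
\item[(D)] Is the list finite if $f$ is a polynomial?
\item[(H)] Is the number of attracting limit cycles bounded in terms of the degree of $f$?
\end{enumerate}
These are the delay versions of Dulac's problem and of the second part of Hilbert's sixteenth problem. In (H) we count only attracting cycles, because large delays create many unstable, rapidly oscillating ones by Hopf bifurcation.

\subsection{Dimension reduction and finiteness}

The known structure of \eqref{dde} points toward positive answers. Kaplan and Yorke \cite{KaYo74} produced periodic solutions of symmetric DDEs from planar ODEs. For monotone $f$ with even-odd symmetry and a locally nonconstant period map, L\'opez-Nieto \cite{LN20} proved that every periodic solution comes from
\begin{align}\label{KY}
\dot u_1=f(u_1,u_2),\qquad \dot u_2=-f(u_2,u_1).
\end{align}
The amplitudes are then the points where the period map of \eqref{KY} takes prescribed discrete values. If $f$ is analytic, so is the period map, and the amplitudes cannot accumulate in $(0,\infty)$. Later he removed the symmetry \cite{LN25}: for every monotone $f$, the periodic solutions at all delays solve one planar ODE, defined on an open subset of $\R^2$.

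In the plane, Bam\'on \cite{Ba86} proved that a quadratic vector field has finitely many limit cycles. Ilyashenko \cite{Il84} proved that limit cycles of an analytic vector field cannot accumulate on a polycycle with hyperbolic vertices. A bound for the number of limit cycles that depends only on the degree is the subject of the recent preprint \cite{OAI26}.

We show that these statements have no counterpart for \eqref{dde}. The failure takes place at the boundary of a branch of periodic orbits, the part of the picture that is left open in \cite{LN25}.

\subsection{Main results}

A periodic orbit $\gamma$ is \emph{hyperbolic} if $1$ is an algebraically simple Floquet multiplier and the only one of modulus one. Its \emph{unstable dimension} $i(\gamma)$ counts the multipliers of modulus larger than one. Hyperbolic orbits are limit cycles, and they attract if $i(\gamma)=0$. We call a periodic solution $x$ \emph{slowly oscillating} if $\dot x$ changes sign at most once in every open interval of length $r$. Throughout the article,
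\begin{align}\label{ab}
a:=\coth r,\qquad b:=\frac{1}{\sinh r}.
\end{align}

\begin{theorem}[infinitely many limit cycles in degree two]\label{ThmA}
For every sufficiently large $r$ there exist $q,c>0$ such that the DDE
\begin{align}\label{quad}
\dot x(t)=a\,x(t)-b\,x(t-r)-x(t)^2-q\,x(t)x(t-r)-c\,x(t-r)^2
\end{align}
has infinitely many positive, slowly oscillating, hyperbolic periodic orbits $\gamma_j$, $j\in\mathbb N$, with
\begin{align*}
i(\gamma_j)=\begin{cases}0,&\text{if $j$ is even},\\ 1,&\text{if $j$ is odd}.\end{cases}
\end{align*}
The orbits $\gamma_j$ converge to a homoclinic loop of the equilibrium $0$. As $r\to\infty$,
\begin{align}\label{qc}
q=\frac32+\frac{\log r-\log\log r+O(1)}{2r},\qquad
c=\Big(\frac{35}{64\sqrt2}+o(1)\Big)e^{-(q-1)r}.
\end{align}
\end{theorem}

\begin{remark}
In \eqref{quad} we have $\partial_2f(u_1,u_2)=-b-qu_1-2cu_2$, which is negative on the closed positive quadrant. The equation can be read as logistic growth with delayed competition and delayed harvesting. Rescaling time gives examples for any prescribed delay. The degree is optimal: if $f$ is affine and $x$ is a periodic solution with mean $\bar x$, then so is $\bar x+s(x-\bar x)$ for every $s\neq0$, and there are no limit cycles.
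\end{remark}

The mechanism behind Theorem \ref{ThmA} is more general. Consider nonlinearities
\begin{align}\label{fn}
f(u_1,u_2)=au_1-bu_2-n(u_1,u_2),\qquad n\in C^2,\quad n(0)=0,\quad Dn(0)=0.
\end{align}
We refer to the zeros of the characteristic function $\Delta(\lambda):=\lambda-a+be^{-\lambda r}$ as \emph{roots}. The choice \eqref{ab} makes $0$ a resonant saddle with leading roots $\pm1$; see Lemma \ref{Lroots}.

For a function $x$ we write $\bx(t):=(x(t),x(t-r))$. Let $h$ be a \emph{homoclinic solution}, that is, a nonzero solution on $\R$ that tends to $0$ as $t\to\pm\infty$. By Lemma \ref{Ltail}, the adjoint equation
\begin{align}\label{adj}
\dot\psi(t)=-\partial_1f(\bh(t))\psi(t)-\partial_2f(\bh(t+r))\psi(t+r)
\end{align}
has a nonzero bounded real solution $\psi$, unique up to a factor. We set
\begin{align*}
m(t):=\partial_1n(\bh(t))\psi(t)+\partial_2n(\bh(t+r))\psi(t+r).
\end{align*}
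For a root with $|\re\lambda|<2$ we define the \emph{interaction coefficient} $R(\lambda)$ by
\begin{align}\label{R}
\hat n(\lambda):=\int_\R e^{-\lambda t}n(\bh(t))\dd t,\quad
\hat m(\lambda):=\int_\R e^{\lambda t}m(t)\dd t,\quad
R(\lambda):=\frac{\hat m(\lambda)\hat n(\lambda)}{\Delta'(\lambda)}.
\end{align}
It is unchanged if $h$ and $\psi$ are shifted in time.

\begin{theorem}[accumulation criterion]\label{ThmB}
Let $f$ have the form \eqref{fn}, and let $h$ be a homoclinic solution such that $\partial_2f<0$ on the closure of $\bh(\R)$. Assume that
\begin{enumerate}
\item[(i)] $R(1)=R(-1)\neq0$,
\item[(ii)] $R(\lambda)\neq0$ for some nonreal root with $\re\lambda>-3/2$.
\end{enumerate}
Let $\lambda_*=-\nu+i\omega$, $\omega>0$, have the largest real part among the roots in (ii). Then \eqref{dde} has slowly oscillating, hyperbolic periodic solutions of the form
\begin{align}\label{train}
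\sum_{k\in\mathbb Z}h(t-kp_j)+O(e^{-p_j}),\qquad j\in\mathbb N,
\end{align}
whose minimal periods satisfy $p_{j+1}-p_j\to\pi/\omega$. Their unstable dimensions alternate between $0$ and $1$.
\end{theorem}

\begin{remark}
Two pulses at distance $p$ interact through the terms $R(1)e^{-p}$ and $-R(\lambda)e^{\lambda p}$, $\re\lambda<0$. Condition (i) cancels the two leading terms. In an analytic planar system, the remaining terms would not oscillate. In the DDE, a nonreal root can come next. It is too weak to destroy the planar character of the dynamics, but it decides where the periodic orbits lie.
\end{remark}

\subsection{Branches of periodic orbits and global feedback}

The limit cycles of Theorem \ref{ThmA} lie on one branch that turns infinitely often.

\begin{corollary}[oscillating branch]\label{CorA}
Fix $r,q$ and $c=c_*$ as constructed in Theorem \ref{ThmA}. There is a continuous branch of periodic solutions of \eqref{quad}, parametrized by the minimal period $p\gg1$, along which
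\begin{align*}
c(p)=c_*+Ae^{-\nu p}\big(\cos(\omega p+\varphi)+o(1)\big),\qquad A\neq0,\quad\varphi\in\R.
\end{align*}
Moreover, for every $N$, all quadratic polynomials close enough to the one with $c=c_*$ yield at least $N$ attracting limit cycles.
\end{corollary}

The feedback of \eqref{quad} is not monotone on all of $\R^2$. Terms of higher degree repair this.

\begin{corollary}[globally monotone feedback]\label{CorB}
There exist $r>0$ and a polynomial $f$ with $\partial_2f<0$ on $\R^2$ such that \eqref{dde} has a compact global attractor containing infinitely many attracting hyperbolic periodic orbits.
\end{corollary}

Hence both (D) and (H) have negative answers. Our examples need a saddle, and their periods are unbounded. We do not decide whether limit cycles of bounded period can accumulate when $f$ is analytic.

\subsection{Connection to the literature}

Infinitely many periodic orbits are known in other delay equations. Vas \cite{Va11} obtained infinitely many stable ones for a specially constructed negative feedback function. In the smooth category, the enharmonic oscillator of \cite{LN20} gives examples through the choice of its frequency function. These constructions use infinitely many free parameters. The delayed Duffing oscillator \cite{FLN20} is polynomial, but it is of second order, and its stable cycles oscillate ever faster with unbounded amplitudes. The price model in \cite{Price26} has two delays. We know of no earlier polynomial example of the form \eqref{dde} with monotone feedback.

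The bifurcation of a unique periodic orbit from a nonresonant homoclinic loop in infinite dimensions is due to Chow and Deng \cite{ChDe89} and Walther \cite{Wa90}. Chow, Deng, and Fiedler \cite{CDF90} treated resonant loops in ODEs under a nondegeneracy condition that (i) violates. Roussarie and Rousseau \cite{RoRo96} studied the cyclicity of degenerate resonant loops in $\R^3$, where the third eigenvalue is necessarily real. The idea that complex eigenvalues make a homoclinic branch oscillate goes back to Shilnikov \cite{Sh65}. In his setting they are leading eigenvalues and produce chaos, whereas here they are not leading. Our reduction in Section \ref{S3} is a version of Lin's method \cite{Lin90}. The main work is to verify (i)--(ii) with only two quadratic coefficients at our disposal.

Section \ref{S2} collects the linear theory. Theorem \ref{ThmB} is proved in Section \ref{S3}. Section \ref{S4} contains the proofs of Theorem \ref{ThmA} and of both corollaries.

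\section{Zero number and linear theory}\label{S2}

We first recall how oscillation orders the Floquet multipliers. Then we describe the roots, the tails of a homoclinic solution, and its continuation.

The \emph{zero number} $z(\phi)$ of $\phi\in C\setminus\{0\}$ is its number of sign changes, rounded up to an odd integer. Let $x$ be a periodic solution along which $\partial_2f<0$. For $\varrho>0$, let $\mathcal G_\varrho\subset C$ be the real part of the sum of the generalized eigenspaces of the monodromy operator for the multipliers of modulus $\varrho$. The following result is \cite[Theorem 3.1]{MPSe961}; see also \cite[Theorem 5.1]{MPNu13}.

\begin{lemma}\label{Lzero}
If $\mathcal G_\varrho\neq\{0\}$, then $z$ takes a single value $z_\varrho$ on all segments of all nonzero solutions of the linearized equation that start in $\mathcal G_\varrho$. The value $z_\varrho$ is nonincreasing in $\varrho$. The spaces $\mathcal G_\varrho$ with a given value of $z_\varrho$ have total dimension at most two.
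\end{lemma}

\begin{lemma}\label{Lroots}
The only roots with $\re\lambda\geq-1$ are $\pm1$, and all other roots are nonreal. Every root is simple and is determined up to conjugation by its real part. Each right half-plane contains finitely many roots.
\end{lemma}

\begin{proof}
By \eqref{ab} we have $be^{\pm r}=a\pm1$, so $\Delta(\pm1)=0$. Since $\Delta$ is strictly convex on $\R$, these are the only real roots, they are simple, and $\Delta\leq0$ on $[-1,1]$. Every root satisfies
\begin{align}\label{mod}
|\lambda-a|=be^{-r\re\lambda}.
\end{align}
If $|\re\lambda|\leq1$, this gives $|\lambda-a|\leq a-\re\lambda$, so $\lambda$ is real. If $\re\lambda\geq1$, then $|\im\lambda|\leq rbe^{-r}|\im\lambda|$ with $rbe^{-r}<1$, and again $\lambda$ is real. At a nonreal root, $\Delta'(\lambda)=1+r(\lambda-a)\neq0$. The remaining claims follow from \eqref{mod}.
\end{proof}

Fix $\theta\in(3/2,2)$ such that no root has real part $-\theta$, and let $\Sigma$ be the set of roots with $-\theta<\re\lambda<0$. We denote the linearization along a function $x$ by
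\begin{align*}
L_x\xi:=\dot\xi-Df(\bx)\boldsymbol\xi .
\end{align*}
Let $C_0$ be the space of continuous functions on $\R$ that vanish at $\pm\infty$, and let $C_0^1:=\{\xi:\xi,\dot\xi\in C_0\}$.

\begin{lemma}\label{Ltail}
Let $f$ have the form \eqref{fn} and let $h$ be a homoclinic solution. The bounded solutions of $L_h\xi=0$ are the multiples of $\dot h$. The bounded solutions of \eqref{adj} are the multiples of one function $\psi\neq0$, and $L_h:C^1_0\to C_0$ has range $\{g:\int\psi g=0\}$. Moreover, $h,\dot h,\psi=O(e^{-|t|})$, and for all $t\in\R$,
\begin{align}\label{tails}
h(t)=\frac{\hat n(1)}{\Delta'(1)}e^{t}+O(e^{\theta t}),\qquad
h(t)=-\sum_{\lambda\in\Sigma}\frac{\hat n(\lambda)}{\Delta'(\lambda)}e^{\lambda t}+O(e^{-\theta t}).
\end{align}
Both expansions may be differentiated once.
\end{lemma}

\begin{proof}
The equilibrium $0$ is hyperbolic with one unstable root. By the roughness of exponential dichotomies \cite{Lin86}, the solutions of $L_h\xi=0$ that are bounded at $-\infty$ form a space of dimension at most one. The limits of $L_h$ at $\pm\infty$ are hyperbolic and equal. Hence $L_h$ is Fredholm of index zero, and its range is the annihilator of the bounded adjoint solutions \cite[Theorems A and B]{MP99}. This proves the claims on kernels and range.

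The bounded fundamental solution $G$ of $\dot\xi=a\xi-b\xi(\cdot-r)$ is the inverse Laplace transform of $1/\Delta$ along the imaginary axis. Shifting the contour gives, for all $t\in\R$,
\begin{align}\label{green}
G(t)=-\frac{e^t}{\Delta'(1)}+O(e^{\theta t}),\qquad
G(t)=\sum_{\lambda\in\Sigma}\frac{e^{\lambda t}}{\Delta'(\lambda)}+O(e^{-\theta t}).
\end{align}
In particular, $G=O(e^{-|t|})$. The equations for $h$ and $\psi$ read
\begin{align}\label{conv}
h=-G*n(\bh),\qquad \psi=-G(-\,\cdot)*m.
\end{align}
By hyperbolicity, $h$ decays at some exponential rate. Since $n(\bh)=O(|\bh|^2)$, finitely many applications of \eqref{conv} improve the rate to $1$. The same then follows for $\psi$. Thus $n(\bh)$ and $m$ are $O(e^{-2|t|})$, and \eqref{tails} follows from \eqref{green}--\eqref{conv}. Inserting \eqref{tails} into the right side of \eqref{dde} gives the expansions of $\dot h$.
\end{proof}

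\begin{lemma}\label{Lcont}
In Lemma \ref{Ltail}, assume that $\int\psi(t)h(t-r)^2\dd t=1$. Let $\tilde n$ be as in \eqref{fn} and $C^2$-close to $n$ on a fixed neighborhood of the closure of $\bh(\R)$. Then there is a unique small $\varepsilon$ for which the nonlinear part $\tilde n+\varepsilon u_2^2$ admits a homoclinic solution $\tilde h$ near $h$ in $C^1_0$, and $\tilde h$ is unique up to a time shift. With the same normalization of the adjoint solution, $\varepsilon$, $\tilde h$, and the numbers \eqref{R} depend continuously on $\tilde n$. The expansions \eqref{tails} hold uniformly.
\end{lemma}

\begin{proof}
Choose a test function $\chi$ with $\int\dot h\chi\neq0$. By Lemma \ref{Ltail}, the map
\begin{align*}
(\xi,\varepsilon)\mapsto\Big(L_h\xi+\varepsilon h(\cdot-r)^2,\ \int\chi\xi\Big)
\end{align*}
is an isomorphism $C^1_0\times\R\to C_0\times\R$. The implicit function theorem gives $\varepsilon$ and $\tilde h$. The $\varepsilon$-component of the inverse is $g\mapsto\int\psi g$, so $\psi$ varies continuously in $L^1$, and by \eqref{conv} also uniformly. The solutions $\tilde h$ are uniformly small outside a fixed interval. Hence the decay estimates in the proof of Lemma \ref{Ltail} are uniform, and dominated convergence applies to \eqref{R}.
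\end{proof}

\section{Proof of Theorem \ref{ThmB}}\label{S3}

Lemma \ref{Linv} inverts the linearization along a long pulse train. We use it twice: in Lemma \ref{Lbif} to reduce the periodic problem to a scalar equation, and in Lemma \ref{Lflo} to compute the critical multiplier. The zero number then controls all other multipliers.

In this section $r$ is fixed, the assumptions of Theorem \ref{ThmB} hold, and $p$ is large. We write
\begin{align*}
J:=[-p/2,p/2],\qquad h_{[k]}:=h(\cdot-kp),\qquad H_p:=\sum_{k\in\mathbb Z}h_{[k]}.
\end{align*}
For $k\neq0$, the functions $h_{[k]}$ and $\dot h_{[k]}$ are $O(e^{|t|-|k|p})$. By \eqref{tails},
\begin{align}\label{B}
\begin{split}
B_{\rm u}(p)&:=\int_\R\psi\,Dn(\bh)\bh_{[1]}=\int_\R m\,h_{[1]}=R(1)e^{-p}+O(e^{-\theta p}),\\
B_{\rm s}(p)&:=\int_\R\psi\,Dn(\bh)\bh_{[-1]}=\int_\R m\,h_{[-1]}=-\sum_{\lambda\in\Sigma}R(\lambda)e^{\lambda p}+O(e^{-\theta p}),
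\end{split}
\end{align}
and these expansions may be differentiated once. We set $B:=B_{\rm u}+B_{\rm s}$.

Fix a real test function $\chi$ with $\int\psi\chi=1$ and $\int\dot h\chi\neq0$. For complex $\mu$ with $|\mu-1|\leq1/2$, let $Y_{p,\mu}$ be the space of continuous functions with $\xi(t+p)=\mu\xi(t)$, normed by the maximum over $J$. Put $\chi_{p,\mu}:=\sum_k\mu^k\chi(\cdot-kp)$.

\begin{lemma}\label{Linv}
There are $p_0,\varepsilon_0,M_0>0$ with the following property. Let $p\geq p_0$, $|\mu-1|\leq1/2$, and let $x\in Y_{p,1}$ be real with $\|x-H_p\|\leq\varepsilon_0$. For every $g\in Y_{p,\mu}$, the problem
\begin{align}\label{lin}
L_x\xi=g+\beta\chi_{p,\mu},\qquad \int\chi\xi=0
\end{align}
has a unique solution $(\xi,\beta)\in (Y_{p,\mu}\cap C^1)\times\mathbb C$, and $\|\xi\|+|\beta|\leq M_0\|g\|$.
\end{lemma}

\begin{proof}
The operator $L_x$ is a compact perturbation of the isomorphism $\xi\mapsto\dot\xi-\xi$. Thus \eqref{lin} has index zero, and it suffices to prove the estimate.

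Suppose that it fails along a sequence with $p\to\infty$, $\|x-H_p\|\to0$, $\|g\|\to0$, and $\|\xi\|+|\beta|=1$. A subsequence converges locally uniformly to a bounded solution of $L_h\xi_\infty=\beta_\infty\chi$ with $\int\chi\xi_\infty=0$. Integration against $\psi$ gives $\beta_\infty=0$. Hence $\xi_\infty$ is a multiple of $\dot h$, and so it vanishes. Consequently $\|\xi\|\to1$, and the maximum is attained at points of $J$ whose distance from $p\mathbb Z$ tends to infinity. Shifting these points to the origin, we obtain in the limit a nonzero bounded solution of $\dot\xi=a\xi-b\xi(\cdot-r)$ on $\R$. This contradicts Lemma \ref{Lroots}.
\end{proof}

We will also use the following estimate. If $x-H_p$ and a $C^1$ function $w$ are $O(e^{-p})$ on $[-p/2-r,p/2]$, then
\begin{align}\label{pair}
\int_J\psi\,L_xw=O(e^{-3p/2}).
\end{align}
Indeed, the coefficients of $L_x-L_h$ are $O(e^{|t|-p})$ and contribute $O(pe^{-2p})$. By \eqref{adj}, integration by parts in $\int_J\psi L_hw$ leaves only terms located within distance $r$ of $\pm p/2$, where $\psi=O(e^{-p/2})$.

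\begin{lemma}\label{Lbif}
For large $p$ there are a real $p$-periodic function $x^p=H_p+O(e^{-p})$ and a real number $\beta(p)$, both continuous in $p$, such that
\begin{align}\label{bif}
\dot x^p-f(\bx^p)=\beta(p)\chi_{p,1},\qquad \beta(p)=B(p)+O(e^{-3p/2}).
\end{align}
\end{lemma}

\begin{proof}
On $J$, the residual $\rho:=\dot H_p-f(\mathbf H_p)$ satisfies
\begin{align}\label{res}
\rho=n(\mathbf H_p)-\sum_kn(\bh_{[k]})=Dn(\bh)(\bh_{[1]}+\bh_{[-1]})+O(e^{2|t|-2p})=O(e^{-p}).
\end{align}
For $x^p=H_p+w$ we solve
\begin{align*}
L_{H_p}w=-\rho-Q(w)+\beta\chi_{p,1},\qquad\int\chi w=0,
\end{align*}
where $Q(w)=O(\|w\|^2)$ is the Taylor remainder of $n$. By Lemma \ref{Linv} and the contraction principle, there is a unique solution in a small ball independent of $p$, and $w=O(e^{-p})$. Uniqueness and the Arzel\`a--Ascoli theorem give continuity in $p$.

We integrate against $\psi$ over $J$. By \eqref{pair}, $\beta=\int_J\psi\rho+O(e^{-3p/2})$. The error term in \eqref{res} contributes $O(e^{-3p/2})$, and so do the parts of the integrals \eqref{B} outside $J$. This proves \eqref{bif}.
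\end{proof}

\begin{lemma}\label{Lflo}
Let $p$ be large and $\beta(p)=0$. Then the periodic solution $x^p$ has a real Floquet multiplier
\begin{align}\label{mu}
\mu_p=1+\frac{e^pB'(p)}{R(1)}+O(e^{-p/2}).
\end{align}
Both $\dot x^p$ and a real Floquet solution for $\mu_p$ tend to $\dot h$ locally uniformly as $p\to\infty$.
\end{lemma}

\begin{proof}
Write $x=x^p$. The claim on $\dot x$ follows from \eqref{dde}. We have
\begin{align}\label{Lk}
L_x\dot h_{[k]}=\big(Dn(\bx)-Dn(\bh_{[k]})\big)\dot\bh_{[k]},
\end{align}
and therefore $L_x\sum_k\mu^k\dot h_{[k]}=O(e^{-p})$ on $J$. Lemma \ref{Linv} yields $\xi^\mu\in Y_{p,\mu}$ and $D(\mu)\in\mathbb C$ with
\begin{align*}
\xi^\mu=\sum_k\mu^k\dot h_{[k]}+O(e^{-p}),\qquad L_x\xi^\mu=D(\mu)\chi_{p,\mu}.
\end{align*}
Every zero of $D$ is a Floquet multiplier. Conjugating with $\mu^{t/p}$ shows that $D$ is holomorphic, and uniqueness gives $D(\bar\mu)=\overline{D(\mu)}$. After subtracting a suitable multiple of $\dot x$, the function $\xi^1$ solves \eqref{lin} with $g=0$. Hence $D(1)=0$.

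On $[-p/2-r,p/2]$ we have
\begin{align*}
\xi^\mu-\xi^1=(\mu-1)\dot h_{[1]}+(\mu^{-1}-1)\dot h_{[-1]}+O(e^{-p}).
\end{align*}
For $k=\pm1$, the right side of \eqref{Lk} equals $Dn(\bh)\dot\bh_{[k]}+O(e^{2|t|-2p})$. We apply $L_x$, integrate against $\psi$ over $J$, and use \eqref{pair} to obtain
\begin{align*}
D(\mu)=(1-\mu)\big(B_{\rm u}'(p)+\mu^{-1}B_{\rm s}'(p)\big)+O(e^{-3p/2}).
\end{align*}
By the maximum principle, the error keeps its order after division by $1-\mu$. With \eqref{B}, this gives
\begin{align*}
\frac{\mu D(\mu)}{(1-\mu)B_{\rm u}'(p)}=\mu-1-\frac{e^pB'(p)}{R(1)}+O(e^{-p/2}).
\end{align*}
Assumption (i) implies $e^pB'(p)\to0$. By Rouch\'e's theorem, the left side has exactly one zero in the disk. It is real by symmetry and satisfies \eqref{mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Let $\varphi:=\arg R(\lambda_*)$. By (i), (ii), Lemma \ref{Lroots}, and $1<\nu<3/2$,
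\begin{align*}
\beta(p)&=-2|R(\lambda_*)|e^{-\nu p}\big(\cos(\omega p+\varphi)+o(1)\big),\\
B'(p)&=2|R(\lambda_*)|e^{-\nu p}\big(\nu\cos(\omega p+\varphi)+\omega\sin(\omega p+\varphi)+o(1)\big).
\end{align*}
For large $j$, the continuous function $\beta$ has a zero $p_j$ with $\omega p_j+\varphi=(j+\frac12)\pi+o(1)$. Then $x^{p_j}$ solves \eqref{dde} and has the form \eqref{train}. The period $p_j$ is minimal. Otherwise there would be a period in $[p_j/3,p_j/2]$, which would shift the central pulse into a region where $x^{p_j}$ is small. Lemma \ref{Lflo} gives
\begin{align}\label{alt}
\mu_{p_j}-1=(-1)^j\Big(\frac{2\omega|R(\lambda_*)|}{R(1)}+o(1)\Big)e^{-(\nu-1)p_j}.
\end{align}

Since $\hat n(1)\neq0$, the expansion \eqref{tails} shows that $\dot h$ has no zeros on some interval of length $r$. By Lemma \ref{Lflo}, the Floquet solutions for the two distinct positive multipliers $1$ and $\mu_{p_j}$ both have zero number $1$. This is the smallest possible value. Lemma \ref{Lzero} now implies that $x^{p_j}$ is slowly oscillating, that both multipliers are simple, and that all others have modulus less than $\min\{1,\mu_{p_j}\}$. Hence the orbit is hyperbolic, and its unstable dimension alternates by \eqref{alt}.
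\end{proof}

\section{Proof of Theorem \ref{ThmA}}\label{S4}

For large $r$, the solution of \eqref{quad} that leaves $0$ passes through transition layers near $t=0,r,2r$ with explicit limit profiles. We describe them in Lemma \ref{Llayer} and find homoclinic solutions by shooting in Lemma \ref{Lshoot}. Lemma \ref{Ladj} treats the adjoint solution. Lemmata \ref{Lreal} and \ref{Lcomplex} then provide conditions (i) and (ii) of Theorem \ref{ThmB}.

We use the parameters $(\delta,\sigma)\in\Lambda:=[1,\log r]\times[\frac14,\frac12]$, where
\begin{align*}
\kappa:=q-1=\frac12+\frac\delta r,\qquad c=\sigma e^{-\kappa r}.
\end{align*}
From now on $r$ is large, and the constants in $O$, $\lesssim$, and $\asymp$ do not depend on $r,\delta,\sigma$. The relation $\asymp$ denotes two-sided bounds with positive constants. Limits refer to $r\to\infty$ and are locally uniform in the variable $s$. Note that
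\begin{align*}
a-1\asymp e^{-2r},\qquad b\asymp e^{-r},\qquad b/c\to0,\qquad c^2\leq e^{-r}.
\end{align*}
Errors between the layers are measured by
\begin{align*}
\eta(t):=\exp\big(-\tfrac14\operatorname{dist}(t,r\mathbb Z)\big).
\end{align*}
It satisfies $\int_0^r\eta\leq8$ and $\eta(\tau)\leq\eta(t)e^{|t-\tau|/4}$. The limit profiles are built from
\begin{align*}
v(s):=1-(1+e^s)^{-1/2},\quad X:=\frac{v'}{v},\quad E:=\frac{e^s}{2(2v)^{3/2}},\quad
F:=\frac{35}{32}\int_0^{v}\frac{(1-u)^3}{\sqrt u}\dd u.
\end{align*}
The function $F(s)$ increases from $0$ to $1$. Since $v'=\frac12e^s(1-v)^3$, we have
\begin{align}\label{ident}
\frac{E'}{E}=1-\frac32X,\qquad F'=\sigma_*\frac{X^2}{E},\qquad \sigma_*:=\frac{35}{64\sqrt2}\in\Big(\frac13,\frac12\Big).
\end{align}

The positive half of the one-dimensional unstable manifold of $0$ is the orbit of a solution $x(t)=\sum_{k\geq1}d_ke^{kt}$, $t\leq-3$, with $d_1=1$ and
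\begin{align*}
\Delta(k)d_k=-\sum_{i+j=k}(1+qe^{-jr}+ce^{-kr})d_id_j.
\end{align*}
Indeed, $\Delta(k)\geq(k-1)/2$ gives $|d_k|\leq4^{k-1}$ by induction. The solution depends continuously on the parameters. We write $y(t):=x(t-r)$ and denote by $t_1\leq\infty$ the first zero of $x$. Up to $t_1$ we have $x<a$, because $\dot x<0$ at the level $a$.

\begin{lemma}\label{Llayer}
We have $t_1\geq2r-O(1)$ and $x\asymp1$ on $[0,r]$. There is a number $K\to1/2$ such that, for times up to $t_1$,
\begin{align}
x(t)&=\frac{e^t}{1+e^t}\big(1+O(e^{t-r})\big),&&t\leq r,\label{x0}\\
x(r+s)&=Ke^{-\kappa s}\big(1+O(\eta(s))\big),&&0\leq s\leq r,\label{x1}
\end{align}
and
\begin{align}\label{x2}
x(r+s)\to X(s),\qquad \frac{x(2r+s)}{c}-\Big(\frac1\sigma-\frac{F(s)}{\sigma_*}\Big)E(s)\to0.
\end{align}
\end{lemma}

\begin{proof}
Define $I(t):=\exp\int_{-\infty}^tx$ and $\Omega(t):=e^{-t}x(t)I(t)I(t-r)^q$. Then $x=\dot I/I$, and \eqref{quad} becomes
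\begin{align}\label{IO}
\dot I=e^t\,\Omega\,I(t-r)^{-q},\qquad
\dot\Omega=(a-1)\Omega-(by+cy^2)e^{-t}I(t)I(t-r)^q.
\end{align}
The series for $x$ and $a-1=be^{-r}$ give $(a-1)x-by-cy^2=O(e^{2t-2r})$ for $t\leq-3$. Hence $\Omega=1+O(e^{t-2r})$ there. For $t\leq\min\{t_1,3r\}$, it follows from \eqref{IO} that
\begin{align*}
0\leq\Omega\leq2,\qquad 1\leq I\leq1+2e^t,\qquad x\leq2e^t.
\end{align*}

For $t\leq r$ these bounds give $I(t-r)=1+O(e^{t-r})$ and $\Omega=1+O(ce^{t-r})$. Thus $t_1>r$, $\dot I\asymp e^t$, and $\dot I=e^t(1+O(e^{t-r}))$. Integration proves \eqref{x0} and $x\asymp1$ on $[0,r]$. It also shows that $I(s)\to1+e^s$, and that $I(s)\asymp e^s$ and $I(s)=e^s(1+O(\eta))$ on $[0,r]$.

Now let $t=r+s$ with $0\leq s\leq r$. From \eqref{IO} we obtain successively
\begin{align}\label{stage2}
0\leq\dot I\lesssim e^{r-\kappa s},\qquad I\asymp e^r,\qquad |\dot\Omega|+|\Omega-1|\lesssim e^{\kappa(s-r)}.
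\end{align}
Therefore $t_1\geq2r-O(1)$ and $I(t)=I(3r/2)(1+O(\eta))$. This proves \eqref{x1} with $K:=e^r/I(3r/2)$. By dominated convergence,
\begin{align*}
e^{-r}I(r+s)=e^{-r}+\int_{-\infty}^se^\tau\,\Omega(r+\tau)I(\tau)^{-q}\dd\tau\to2v(s).
\end{align*}
In the same way, $K\to1/2$ and $e^{-r}I(2r+s)\to2$. Hence $x(r+s)=(\dot I/I)(r+s)\to X(s)$.

Finally, at $t=2r+s$ we have $c\,e^{-t}I(t)I(t-r)^q=\sigma/E(s)+o(1)$. Thus $\dot\Omega=-\sigma X^2/E+o(1)$. By \eqref{ident} and \eqref{stage2}, $\Omega(2r+s)=1-\sigma F(s)/\sigma_*+o(1)$, which proves \eqref{x2}.
\end{proof}

Fix $S>0$, independent of $r$, so large that $E(S)>1$, $F(S)>2\sigma_*$, and $x<1/10$ on $[r+S,\min\{t_1,2r+S\}]$. Whenever $0\leq x,y\leq1/10$, we have
\begin{align}\label{escape}
\dot x\geq\tfrac12x-by-cy^2\geq\tfrac12x-\tfrac14c.
\end{align}
So if $x$ is at least $c$ at some time in $[2r+S,t_1)$, then from the first such time on it increases until it reaches $1/10$. Let $\Lambda^+\subset\Lambda$ be the set of parameters for which this happens. Let $\Lambda^-$ consist of the remaining parameters with $t_1<\infty$, and put $\Lambda^0:=\Lambda\setminus(\Lambda^+\cup\Lambda^-)$.

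\begin{lemma}\label{Lshoot}
The set $\Lambda^0$ is compact and nonempty, and $\sigma\to\sigma_*$ uniformly on it. For parameters in $\Lambda^0$, the solution $h:=x$ is positive and homoclinic, with
\begin{align}\label{x3}
h(2r+s)\lesssim ce^{-3s/4},\qquad s\geq0.
\end{align}
\end{lemma}

\begin{proof}
The disjoint sets $\Lambda^\pm$ are open, by \eqref{escape} and because $\dot x(t_1)<0$. By \eqref{x2} and the choice of $S$, the edge $\sigma=1/4$ lies in $\Lambda^+$ and the edge $\sigma=1/2$ lies in $\Lambda^-$. Hence $\Lambda^0$ is compact and nonempty. On $\Lambda^0$ we have $0<h<c$ for $t\geq2r+S$. Since $E(s)\to\infty$ and $F(s)\to1$ as $s\to\infty$, \eqref{x2} forces $\sigma\to\sigma_*$.

Let $M(t):=\sup_{\tau\geq t}h(\tau)$. We integrate the first inequality of \eqref{escape} backward from $+\infty$ and obtain
\begin{align*}
M(t)\leq2bM(t-r)+2cM(t-r)^2,\qquad t\geq2r+S.
\end{align*}
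Together with \eqref{x1}--\eqref{x2}, this gives
\begin{align*}
M(2r+s)\lesssim e^{-r-\kappa s}+ce^{-2\kappa s}\lesssim ce^{-3s/4},\qquad0\leq s\leq r.
\end{align*}
For $t\geq3r$ it gives $M(t)\leq O(e^{-r})M(t-r)\leq e^{-3r/4}M(t-r)$. This proves \eqref{x3}.
\end{proof}

For the rest of the section the parameters lie in $\Lambda^0$. We write $P:=h\psi$, and the subscript $+$ denotes evaluation at $t+r$.

\begin{lemma}\label{Ladj}
The adjoint solution can be normalized by $P(3r/2)=1$. Then
\begin{align}
|\psi(t)|&\lesssim c^{-1}e^{-3(t-2r)/4},&&t\geq2r,\label{p1}\\
|\psi(t)|&\lesssim e^{\kappa(t-r)},\quad P=1+O(\eta),&&r\leq t\leq2r,\label{p2}\\
P&=-q+O(\eta),&&0\leq t\leq r,\label{p3}\\
\psi&=-q^2+O(\eta),&&-r\leq t\leq0,\label{p4}\\
|\psi(t)|&\lesssim e^{3(t+r)/4},&&t\leq-r.\label{p5}
\end{align}
Moreover, $c\,\psi(2r+s)\to\sigma_*/E(s)$. Every sequence of parameters with $r\to\infty$ has a subsequence along which $\psi(s)\to\Psi_0(s)$ and $\psi(s-r)\to\Psi_{-1}(s)$, where
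\begin{align}\label{half}
\Psi_0(s)=-\tfrac94+4\sigma_*e^{s/2}+O(e^s)\qquad\text{as }s\to-\infty.
\end{align}
\end{lemma}

\begin{proof}
The adjoint equation \eqref{adj} reads
\begin{align}\label{psi}
\dot\psi=-\alpha\psi+g,\qquad \alpha:=a-2h-qy,\qquad g:=(b+qh_++2ch)\psi_+.
\end{align}
Combined with \eqref{quad}, it gives
\begin{align}\label{P}
\dot P=hP+qhP_+-(by+cy^2)\psi+(bh+2ch^2)\psi_+.
\end{align}
We go through the intervals from right to left.

\emph{Step 1: $t\geq2r$.} Here $\int_\tau^t\alpha\geq t-\tau-O(1)$ for $2r\leq\tau\leq t$, and $|g|\lesssim e^{-r}|\psi_+|$. The number $W:=\sup_{t\geq2r}e^{3(t-2r)/4}|\psi(t)|$ is finite by Lemma \ref{Ltail}. Variation of constants gives $W\lesssim|\psi(2r)|+e^{-r}W$. If $\psi(2r)=0$, then $\psi$ vanishes on $[2r,\infty)$ and, by backward integration, everywhere. So we may take $\psi(2r)=1/c$ for the moment, and \eqref{p1} holds.

\emph{Step 2: $t=r+s\in[r,2r]$.} Here $\alpha=-\kappa+O(\eta)$ and $|g|\lesssim e^{-3s/4}$. Hence
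\begin{align*}
\psi(t)=c^{-1}\exp\int_t^{2r}\alpha+O(1),
\end{align*}
where the first term is $\asymp e^{\kappa s}$. In particular $P(3r/2)\asymp1$, and we can renormalize without affecting the bounds. By \eqref{P}, $|\dot P|\lesssim e^{-\kappa s}+e^{\kappa(s-r)}$. This proves \eqref{p2}.

\emph{Step 3: $0\leq t\leq r$.} Since $h\asymp1$ and $h=1+O(\eta)$, equation \eqref{P} becomes $\dot P=(1+O(\eta))P+q+O(\eta)$. Backward integration from $P(r)=O(1)$ gives \eqref{p3}.

\emph{Step 4: $t\leq0$.} Here $\alpha=a+O(e^t)$. Since $\psi$ is bounded, we may integrate \eqref{psi} forward from $-\infty$, which gives
\begin{align*}
|\psi(t)|\lesssim\int_{-\infty}^te^{\tau-t}|g(\tau)|\dd\tau.
\end{align*}
We have $g=-q^2+O(\eta)$ on $[-r,0]$, and $|g(t)|\lesssim(e^{-r}+e^{t+r})|\psi(t+r)|$ for $t\leq-r$. Let $W_0$ and $W_1$ be the suprema of $|\psi|$ over $(-\infty,0]$ and $[-r/2,0]$. Splitting the integral at $-r$ and $-3r/2$ gives
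\begin{align*}
W_0\lesssim1+W_1+e^{-r/2}W_0,\qquad W_1\lesssim1+e^{-r/2}W_0.
\end{align*}
Thus $W_0\lesssim1$. On $[-r,0]$ we now have $\dot\psi=-\psi-q^2+O(\eta)$, which yields \eqref{p4}. For $t\leq-r$ we have
\begin{align*}
\sup_{\tau\leq t}|\psi(\tau)|\lesssim(e^{-r}+e^{t+r})\sup_{\tau\leq t+r}|\psi(\tau)|,
\end{align*}
and iteration yields \eqref{p5}.

\emph{Step 5: the limits.} By these bounds and \eqref{psi}--\eqref{P}, the functions $c\,\psi(2r+s)$, $P(r+s)$, $\psi(s)$, and $\psi(s-r)$ converge along a subsequence. We call the limits $\Psi_2$, $P_1$, $\Psi_0$, and $\Psi_{-1}$.

The first one solves $\Psi_2'=-(1-\frac32X)\Psi_2$, so it is a multiple of $1/E$. By \eqref{x2}, the limit of $P(2r+s)$ is $(1-F)E\Psi_2/\sigma_*$. By \eqref{p2}, it tends to $1$ as $s\to-\infty$. Hence $\Psi_2=\sigma_*/E$ and $P(2r+s)\to1-F(s)$. Passing to the limit in \eqref{P} and \eqref{psi}, we find
\begin{align*}
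P_1'=X\big(P_1+\tfrac32(1-F)\big)+2F',\qquad
\Psi_0'=-\frac{1-e^s}{1+e^s}\Psi_0+\tfrac32P_1.
\end{align*}
We use $v$ as the variable in the first equation. Since $F=\frac{35}{16}v^{1/2}+O(v^{3/2})$, it becomes
\begin{align*}
v\frac{\mathrm dP_1}{\mathrm dv}=P_1+\tfrac32-\tfrac{35}{32}v^{1/2}+O(v^{3/2}).
\end{align*}
Every solution satisfies
\begin{align*}
P_1=-\tfrac32+\tfrac{35}{16}v^{1/2}+O(v)=-\tfrac32+4\sigma_*e^{s/2}+O(e^s)\qquad\text{as }s\to-\infty.
\end{align*}
The function $\Psi_0$ is bounded on $s\leq0$, so the second equation gives \eqref{half}.
\end{proof}

We now evaluate the coefficients \eqref{R}. For the quadratic DDE,
\begin{align}\label{mhat}
\hat m(\lambda)=\int_\R\psi\,\big(2h+qy+e^{-\lambda r}(qh+2cy)\big)e^{\lambda t}\dd t.
\end{align}
In terms of $\zeta:=\lambda+1$, the characteristic equation is
\begin{align}\label{zeta}
e^{-\zeta r}=1-\frac{\zeta}{a+1}.
\end{align}
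Roots with $|\zeta|\leq1$ therefore satisfy $|e^{-\zeta r}|\leq3/2$ and $|\re\zeta|\leq1/r$.

\begin{lemma}\label{Lreal}
Let $\Phi(t):=e^{-t}P(t)$. Uniformly for roots with $|\zeta|\leq1$,
\begin{align}
\hat n(\lambda)&=c\,e^{-2\lambda r}\Big(K^2\int_0^re^{-(\zeta+2\delta/r)s}\dd s+O(1)\Big),\label{nas}\\
\hat m(\lambda)&=e^{-\lambda r}\Big(q\int_\R e^{\zeta t}\Phi(t)\dd t+o(1)\Big).\label{mas}
\end{align}
Moreover,
\begin{align}\label{ratio}
c\int_\R\psi y^2\to1,\qquad R(1)>0,\qquad \frac{R(-1)}{R(1)}\asymp\frac{re^{-2\delta}}{\delta}.
\end{align}
\end{lemma}

\begin{proof}
To prove \eqref{nas}, put $t=2r+s$. We have to integrate
\begin{align*}
c^{-1}e^s(h^2+qhy+cy^2)
\end{align*}
against $e^{-\zeta s}$, where $|e^{-\zeta s}|\leq e^{|s|/r}$. We use \eqref{x0}, \eqref{x1}, and \eqref{x3}. For $s\leq0$ the displayed expression is $O(e^{(1-\kappa)s})$. For $s\geq0$ we have $y\lesssim e^{-s/2}$, so its first two terms are $O(e^{-s/4})$. The last term $e^sy^2$ equals $K^2e^{-2\delta s/r}+O(\eta)$ on $[0,r]$, and it is $O(e^{-(s-r)/2})$ for $s\geq r$. This gives \eqref{nas}.

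By \eqref{x0} and Lemma \ref{Ladj},
\begin{align}\label{Phi}
\Phi(t)=\begin{cases}O(e^{3(t+r)/4}),&t\leq-r,\\ -q^2+O(\eta),&-r\leq t\leq0,\\ O(e^{-t}),&t\geq0.\end{cases}
\end{align}
The same bounds show that $\int|\psi ye^{\lambda t}|\lesssim1$. By \eqref{mhat},
\begin{align*}
e^{\lambda r}\hat m(\lambda)=(q+2e^{\lambda r})\int e^{\zeta t}\Phi+(qe^{\lambda r}+2c)\int\psi ye^{\lambda t}.
\end{align*}
The first integral is $O(r)$ and $|e^{\lambda r}|\lesssim e^{-r}$, so \eqref{mas} follows.

Next, Lemma \ref{Ladj} and dominated convergence in the layer $t=2r+s$ give
\begin{align*}
c\int\psi y^2\to\int\frac{\sigma_*X^2}{E}=1,\qquad
c\,e^{-2r}\hat m(1)\to\frac32\int e^s\frac{\sigma_*X}{E}\dd s\in(0,\infty).
\end{align*}
Since $e^{-t}h(t)\to1$ at $-\infty$, \eqref{tails} shows that $\hat n(1)=\Delta'(1)$. Hence $R(1)=\hat m(1)\asymp e^{2r}/c$. At $\zeta=0$, the formulas \eqref{nas}, \eqref{mas}, and \eqref{Phi} yield
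\begin{align*}
\hat n(-1)\asymp c\,e^{2r}r/\delta,\qquad -\hat m(-1)\asymp re^r.
\end{align*}
Also $-\Delta'(-1)=r(a+1)-1\asymp r$. Therefore $R(-1)/R(1)\asymp c^2e^rr/\delta\asymp re^{-2\delta}/\delta$.
\end{proof}

At a nonreal root, the plateau of $\Phi$ contributes only $O(1)$ to \eqref{mas}, because of \eqref{zeta}. The layers contribute just as much, so we must exclude a cancellation. The term $e^{s/2}$ in \eqref{half} does this.

\begin{lemma}\label{Lcomplex}
For all large $r$ and all parameters in $\Lambda^0$, condition (ii) of Theorem \ref{ThmB} holds.
\end{lemma}

\begin{proof}
Suppose that it fails along a sequence with $r\to\infty$, and pass to a subsequence as in Lemma \ref{Ladj}. For $|\re\zeta|<1/4$ we define
\begin{align*}
\mathcal A(\zeta)&:=\int_\R e^{\zeta s}\Big(\frac{\Psi_0(s)}{1+e^s}+\frac94\mathbf 1_{s<0}\Big)\dd s,\qquad
\mathcal B(\zeta):=\int_\R e^{\zeta s}\Big(\Psi_{-1}(s)+\frac94\mathbf 1_{s>0}\Big)\dd s,\\
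\mathcal M(\zeta)&:=\mathcal A(\zeta)+\Big(1-\frac\zeta2\Big)\mathcal B(\zeta)-\frac98.
\end{align*}
The integrals converge by \eqref{Phi}. By \eqref{p5}, $\mathcal B$ is holomorphic in the larger strip $-3/4<\re\zeta<1/4$. By \eqref{half}, $\mathcal A$ extends meromorphically to that strip, with a pole at $\zeta=-1/2$ of residue $4\sigma_*\neq0$. Hence $\mathcal M$ does not vanish identically, and $\mathcal M(i\omega_0)\neq0$ for all sufficiently small $\omega_0>0$.

Given such an $\omega_0<1/2$, choose integers $k$ with $2\pi k/r\to\omega_0$. The map
\begin{align*}
\zeta\mapsto\frac1r\Big(2\pi ik-\log\Big(1-\frac\zeta{a+1}\Big)\Big)
\end{align*}
is a contraction of the closed unit disk. Its fixed point $\zeta_r$ solves \eqref{zeta} and tends to $i\omega_0$. Thus $\lambda_r:=\zeta_r-1$ is a nonreal root with $\re\lambda_r>-3/2$. By \eqref{zeta},
\begin{align*}
\int e^{\zeta_rt}\Phi\dd t=\int e^{\zeta_rt}\big(\Phi+q^2\mathbf 1_{[-r,0]}\big)\dd t-\frac{q^2}{a+1}.
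\end{align*}
We split the last integral at $-r/2$ and substitute $t=s-r$ in the left part. Since $e^{-\zeta_rr}\to1-i\omega_0/2$, the bounds \eqref{Phi} and dominated convergence show that the right side tends to $\mathcal M(i\omega_0)$. By \eqref{mas}, $\hat m(\lambda_r)\neq0$ for large $r$.

Because $\delta\geq1$, the integral in \eqref{nas} has modulus
\begin{align*}
\frac{|1-e^{-2\delta}e^{-\zeta_rr}|}{|\zeta_r+2\delta/r|}\geq\frac{1}{2\omega_0}
\end{align*}
for large $r$. If $\omega_0$ was chosen small enough, it dominates the term $O(1)$, and $\hat n(\lambda_r)\neq0$. Hence $R(\lambda_r)\neq0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Fix a large $r$. By \eqref{ratio}, Lemma \ref{Lcont} applies at every point of $\Lambda^0$ after a rescaling of $\psi$. It gives a local continuous graph $\sigma=\sigma(\delta)$ of parameters with a homoclinic solution. We claim that $\Lambda^0$ coincides locally with this graph.

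By continuous dependence and the uniform bounds \eqref{x0} and \eqref{x3}, $h\in C^1_0$ varies continuously on $\Lambda^0$. So nearby points of $\Lambda^0$ lie on the graph. Conversely, $n(\bh)>0$ implies that the coefficients of $e^{t}$ and $e^{-t}$ in \eqref{tails} are positive. Thus $h$ is bounded below by a positive multiple of $e^{-|t|}$. Since \eqref{tails} is uniform, the nearby homoclinic solutions are positive as well, and they are small time shifts of the respective solutions $x$. They have no zero and stay below $1/10$ for $t\geq2r$. Hence their parameters belong to $\Lambda^0$, which proves the claim.

The projection of the nonempty compact set $\Lambda^0$ to $[1,\log r]$ is therefore a covering map, and it has a continuous section. Along this section, $R(-1)/R(1)$ is continuous by Lemma \ref{Lcont}. By \eqref{ratio}, it is larger than one at $\delta=1$ and smaller than one at $\delta=\log r$. At some intermediate point it equals one, and condition (i) of Theorem \ref{ThmB} holds. There we have $\delta e^{2\delta}\asymp r$, which together with $\sigma\to\sigma_*$ gives \eqref{qc}.

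Condition (ii) holds by Lemma \ref{Lcomplex}, and $\partial_2f\leq-b$ on the closed positive quadrant. Theorem \ref{ThmB} now provides the orbits $\gamma_j$, after a shift of the index. They converge to the homoclinic loop by \eqref{train}. For large $j$ they are positive, because the sum in \eqref{train} is bounded below by a positive multiple of $e^{-p_j/2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorA}]
We repeat the proof of Lemma \ref{Lbif} with $c=c_*+\varepsilon$, for complex $|\varepsilon|\leq e^{-p}$, keeping $h$ and $H_p$ fixed. The additional term $\varepsilon x(t-r)^2$ is $O(e^{-p})$. We obtain a function
\begin{align*}
\beta(p,\varepsilon)=B(p)+\varepsilon\int\psi y^2+O(e^{-3p/2}),
\end{align*}
which is holomorphic in $\varepsilon$ and real for real $\varepsilon$. We have $B(p)=o(e^{-p})$, and the integral is nonzero by \eqref{ratio}. By Rouch\'e's theorem there is a unique zero $\varepsilon(p)$. It is real and continuous in $p$, and \eqref{B} gives its expansion. The last claim holds because any finite number of hyperbolic periodic orbits persists under small perturbations.
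\end{proof}

\begin{proof}[Proof of Corollary \ref{CorB}]
Fix a large $r$, put $\ell:=b/10$, and define
\begin{align*}
w_N(u):=u^2\Big(\frac{u-1}{1+\ell}\Big)^{2N},\qquad
g_N(u_1,u_2):=u_2w_N(u_1)+\int_0^{u_2}w_N(u)\dd u+u_1w_{2N}(u_1).
\end{align*}
Let $f_N$ be the nonlinearity of \eqref{quad} minus $g_N$. It has the form \eqref{fn}, and $g_N\to0$ in $C^2([-\ell/2,2]^2)$ as $N\to\infty$.

By Lemma \ref{Lcont} and compactness, the curve of homoclinic solutions over $\delta\in[1,\log r]$ persists for large $N$, with slightly changed values of $c$. So do the open conditions $R(1)\neq0$ and (ii), and the two strict inequalities for $R(-1)/R(1)$ at the endpoints. Hence Theorem \ref{ThmB} applies to $f_N$ for suitable $q\in(0,2)$ and $c\in(0,1)$.

For large $N$ we have $w_N(u)\geq2|u|$ on $u\leq-2\ell$. Since $w_N\geq0$, it follows that
\begin{align*}
-\partial_2f_N=b+\big(qu_1+w_N(u_1)\big)+\big(2cu_2+w_N(u_2)\big)\geq b-8\ell>0
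\end{align*}
on all of $\R^2$. Finally, the term of highest degree in $f_N$ is a negative multiple of $u_1^{4N+3}$. Thus $u_1f_N(u_1,u_2)\leq-1$ whenever $|u_1|$ is large and $|u_2|\leq2|u_1|$. By Razumikhin's theorem, the solutions are uniformly ultimately bounded, and the semiflow has a compact global attractor \cite{HaLu93}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba86}
R.~Bam\'on. Quadratic vector fields in the plane have a finite number of limit cycles. \emph{Publ. Math. IH\'ES}, 64, 1986.

\bibitem{ChDe89}
S.-N. Chow and B.~Deng. Bifurcation of a unique stable periodic orbit from a homoclinic orbit in infinite-dimensional systems. \emph{Trans. Am. Math. Soc.}, 312, 1989.

\bibitem{CDF90}
S.-N. Chow, B.~Deng, and B.~Fiedler. Homoclinic bifurcation at resonant eigenvalues. \emph{J. Dyn. Differ. Equ.}, 2, 1990.

\bibitem{FLN20}
B.~Fiedler, A.~L\'opez Nieto, R.~H. Rand, S.~M. Sah, I.~Schneider, and B.~de~Wolff. Coexistence of infinitely many large, stable, rapidly oscillating periodic solutions in time-delayed Duffing oscillators. \emph{J. Differ. Equ.}, 268, 2020.

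\bibitem{HaLu93}
J.~K. Hale and S.~M. Verduyn Lunel. \emph{Introduction to Functional Differential Equations}. Springer, 1993.

\bibitem{Hu48}
G.~E. Hutchinson. Circular causal systems in ecology. \emph{Ann. N. Y. Acad. Sci.}, 50, 1948.

\bibitem{Il84}
Yu.~S. Ilyashenko. Limit cycles of polynomial vector fields with nondegenerate singular points on the real plane. \emph{Funct. Anal. Appl.}, 18, 1984.

\bibitem{Price26}
\emph{Infinitely many periodic solutions for a price model with two delays}. Preprint, arXiv:2612.36547, 2026.

\bibitem{KaYo74}
J.~L. Kaplan and J.~A. Yorke. Ordinary differential equations which yield periodic solutions of differential delay equations. \emph{J. Math. Anal. Appl.}, 48, 1974.

\bibitem{Lin86}
X.-B. Lin. Exponential dichotomies and homoclinic orbits in functional differential equations. \emph{J. Differ. Equ.}, 63, 1986.

\bibitem{Lin90}
X.-B. Lin. Using Melnikov's method to solve Silnikov's problems. \emph{Proc. R. Soc. Edinb. A}, 116, 1990.

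\bibitem{LN20}
A.~L\'opez-Nieto. Global bifurcation of periodic solutions in delay equations with symmetric monotone feedback. arXiv:2002.01313, 2020.

\bibitem{LN25}
A.~L\'opez-Nieto. Periodicity in delayed self-regulation is a predator-prey process. arXiv:2506.07660, 2025.

\bibitem{MP99}
J.~Mallet-Paret. The Fredholm alternative for functional differential equations of mixed type. \emph{J. Dyn. Differ. Equ.}, 11, 1999.

\bibitem{MPNu13}
J.~Mallet-Paret and R.~D. Nussbaum. Tensor products, positive linear operators, and delay-differential equations. \emph{J. Dyn. Differ. Equ.}, 25, 2013.

\bibitem{MPSe962}
J.~Mallet-Paret and G.~R. Sell. The Poincar\'e--Bendixson theorem for monotone cyclic feedback systems with delay. \emph{J. Differ. Equ.}, 125, 1996.

\bibitem{MPSe961}
J.~Mallet-Paret and G.~R. Sell. Systems of differential delay equations: Floquet multipliers and discrete Lyapunov functions. \emph{J. Differ. Equ.}, 125, 1996.

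\bibitem{OAI26}
OpenAI. Uniform bounds for planar polynomial limit cycles. Preprint, github.com/openai/math, 2026.

\bibitem{RoRo96}
R.~Roussarie and C.~Rousseau. Almost planar homoclinic loops in $\R^3$. \emph{J. Differ. Equ.}, 126, 1996.

\bibitem{Sh65}
L.~P. Shilnikov. A case of the existence of a denumerable set of periodic motions. \emph{Sov. Math. Dokl.}, 6, 1965.

\bibitem{SuSch88}
M.~J. Suarez and P.~S. Schopf. A delayed action oscillator for ENSO. \emph{J. Atmos. Sci.}, 45, 1988.

\bibitem{Va11}
G.~Vas. Infinite number of stable periodic solutions for an equation with negative feedback. \emph{Electron. J. Qual. Theory Differ. Equ.}, 2011.

\bibitem{Wa90}
H.-O. Walther. Bifurcation from a saddle connection in functional differential equations: An approach with inclination lemmas. \emph{Dissertationes Math.}, 291, 1990.

\end{thebibliography}
\end{document}
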